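# Weil functors from divided differences along lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Souvay constructed Weil functors for cubically smooth maps over a topological ring and for Weil algebras that are free modules. We construct them for all maps whose divided differences along straight lines extend continuously. The construction works at finite order, with the optimal loss of derivatives, and without freeness. It rests on an identity that reduces mixed divided differences to differences along lines. The identity also proves Bertram's conjecture "simplicial implies cubic" over every topological field and at every order. We show that the conjecture is false over $\mathbb R[[a,b]]$. Finally, we determine the finite free algebras, nilpotent or not, over which all globally defined smooth maps have functorial scalar extensions.

## 1. Setting and results

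Throughout, $K\neq0$ is a commutative Hausdorff topological ring whose unit group is open and dense and has continuous inversion. The modules $V,W$ are Hausdorff topological $K$-modules, $U\subset V$ is open, and $f:U\to W$ is continuous.

A tuple of *nodes* $s=(s_0,\dots,s_j)$ in $K$ is *regular* if its pairwise differences are units. For such a tuple put
$$[s]h=[s]_\tau\, h(\tau)=\sum_i \frac{h(s_i)}{\prod_{l\ne i}(s_i-s_l)} .$$
An expression defined for regular nodes *extends at* a point if, near that point, it is the restriction of a function continuous in all its variables.

We use three scales of differentiability. In each, order $0$ means continuity.

* **Cubic** [BGN]. The map $f$ is $C^{[n+1]}$ if $(f(x+tv)-f(x))/t$ extends to a $C^{[n]}$ map $f^{[1]}$ on $U^{[1]}=\{(x,v,t):x,\,x+tv\in U\}$.
* **Simplicial** [Be13]. For $v\in V^{j+1}$ and $s\in K^{j+1}$ let $\gamma_{v,s}(\tau)=\sum_i v_i\prod_{l<i}(\tau-s_l)$. The map $f$ is $C^{\langle n\rangle}$ if, for $j\le n$, the expression $f^{\langle j\rangle}(v;s)=[s](f\circ\gamma_{v,s})$ extends continuously to $U^{\langle j\rangle}=\{(v;s):\gamma_{v,s}(s_i)\in U\text{ for all }i\}$.
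* **Along lines.** The map $f$ is $L^n$ at $x$ if, for $j\le n$, the *line difference* $(x,v,s)\mapsto[s_0,\dots,s_j]_\tau f(x+\tau v)$ extends at $(x,v,0)$ for every $v\in V$. It is $L^n$ if this holds at every $x\in U$.

We have $C^{[1]}=C^{\langle1\rangle}$ and
$$C^{[n]}\subset C^{\langle n\rangle}\subset L^n .$$
The first inclusion is [Be13, Theorem 1.6], and the second is immediate. We also quote that the cubic and simplicial classes are closed under composition [BGN, Be13], and that inversion and continuous polynomial maps are $C^{[\infty]}$ [BGN, BS].

### Previous results

The main theorem of Bertram and Souvay [BS, Theorem 1.2] generalizes the real theory [KMS]. It concerns commutative algebras $A=K\oplus N$ in which the ideal $N$ is nilpotent and free of finite rank. It gives a product-preserving functor $T^A$ from $C^{[\infty]}$ manifolds over $K$ to $C^{[\infty]}$ manifolds over $A$. The manifold $T^AM$ is a polynomial bundle over $M$. The map $T^Af$ is the unique $A$-smooth extension of $f$, and it is the algebraic scalar extension when $f$ is polynomial.

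For simplicial maps, Bertram [Be13] constructed such functors, also at finite order, for the one-generator algebras $K[Y]/\prod_i(Y-s_i)$. He conjectured that $C^{\langle n\rangle}=C^{[n]}$, at least over fields. Appendix B of [BS] states the conjecture for $n=\infty$ over rings, and gives its open status as the reason for assuming cubic smoothness.

The equality is known for curves over fields [BGN, Proposition 6.9] and for real or complex locally convex spaces [Be15, §2]. The latter paper lists the general case as open. Glöckner [Gl, Theorem A] characterized $C^{[n]}$ on open subsets of $K^d$, for $K$ a field, by all *mixed* divided differences.

Bertram and Haut [BH] treat tensor products of the algebras $K[Y]/(Y-s)(Y-t)$. They point out the need to single out the algebras for which scalar extension is possible.

I know of no stronger results on these questions. I have not consulted Souvay's 2012 thesis.

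### New results

Let $A=K\oplus N$ be a commutative $K$-algebra, where $N$ is an ideal with $N^{r+1}=0$ and $r\ge1$. Assume that $N$ has finitely many module generators $a_1,\dots,a_d$ and is Hausdorff in the quotient topology from $K^d$. We do not assume that $N$ is free.

Give $V\otimes N$ the quotient topology from $V^d$, and let $V_N$ be its quotient by the closure of $0$. Put
$$V_A=V\oplus V_N,\qquad T^AU=U\times V_N .$$
For free $N$ these are the spaces of [BS].

**Theorem A.** Let $0\le k\le\infty$.

1. Every $L^r$ map $f:U\to W$ has a canonical continuous extension $T^Af:T^AU\to W_A$ lying over $f$. The construction is functorial, preserves products, and is natural in $A$. On fibres, $T^Af$ is polynomial of degree at most $r$, without constant term. For polynomial $f$ it is the algebraic scalar extension.
2. If $f$ is $C^{[k+r]}$, $C^{\langle k+r\rangle}$ or $L^{k+r}$ over $K$, then $T^Af$ is respectively $C^{[k]}$, $C^{\langle k\rangle}$ or $L^k$ over $A$.
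3. If $K$ is a field and $f$ is $L^{k+r}$, then $T^Af$ is $C^{[k]}$ over $A$.
4. A map on $T^AU$ that is $C^{[1]}$ over $A$ is determined by its restriction to $U$.

Consequently, in each of the three scales, $T^A$ is a product-preserving functor from $K$-manifolds of order $k+r$ to $A$-manifolds of order $k$. Moreover, $T^AM\to M$ is a polynomial bundle with a canonical section.

The theorem of [BS] is the cubic case with $k=\infty$ and $N$ free. The loss of $r$ derivatives is optimal for every real Weil algebra with $N^r\ne0$; see the end of §5.

**Theorem B.** Let $0\le n\le\infty$.

1. If $K$ is a field, then $L^n=C^{\langle n\rangle}=C^{[n]}$.
2. For any $K$, if $U=V$ and the line differences of $f$ of order at most $n$ extend everywhere, then $f$ is $C^{[n]}$. In particular $C^{\langle n\rangle}=C^{[n]}$ for globally defined maps.
3. For $K=\mathbb R[[a,b]]$ there are an open set $U\subset K^2$, a module $W$, and a $C^{\langle\infty\rangle}$ map $U\to W$ that is not $C^{[2]}$.

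Thus the conjecture holds over fields of any characteristic and in any dimension, but fails in the generality stated in [BS]. Part 3 also shows that, even for $k=\infty$ and free $N$, Theorem A covers maps that [BS] does not.

Call a polynomial *split* if it has the form $\prod_i(Y-\lambda_i)$ with all $\lambda_i\in K$. In the next theorem, smooth means $C^{[\infty]}$ and all maps are globally defined.

**Theorem C.** Let $A$ be any commutative unital $K$-algebra that is free of finite rank $d$, and put $V_A=V\otimes A\cong V^d$. The following are equivalent.

(i) Every element of $A$ is a root of a split polynomial.

(ii) There is a functor assigning to each smooth map $f:V\to W$ a map $f_A:V_A\to W_A$, which is the algebraic scalar extension on continuous linear maps and on polynomials $K\to K$.

If these conditions hold, every smooth $f:V\to W$ has a unique $A$-smooth extension $V_A\to W_A$, and these extensions form such a functor.

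## 2. A cancellation identity

If an affine function on $K^m$ has a unit among its linear coefficients, then it takes unit values on a dense open set. Hence regular tuples of every length are dense. Continuous extensions are therefore unique and glue together, and identities between them pass from regular nodes to all nodes. We call this arguing *by density*.

We use three standard facts about divided differences.

**(F1)** Newton's formula:
$$h(\tau)=\sum_{i=0}^m[s_0,\dots,s_i]h\prod_{l<i}(\tau-s_l)+[s_0,\dots,s_m,\tau]h\prod_{l\le m}(\tau-s_l).$$

**(F2)** For tuples $S,S'$ we have $[S]_y[S']_{y'}\big([y,y']h\big)=[S,S']h$.

**(F3)** If $\gamma$ is any curve and $v_i=[s_0,\dots,s_i]\gamma$, then $[s_0,\dots,s_j](f\circ\gamma)=f^{\langle j\rangle}(v;s)$. Indeed, $\gamma$ and $\gamma_{v,s}$ agree at the nodes.

We also note that *the set of points at which $f$ is $L^n$ is open*. For a unit $\theta$,
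$$[s_0,\dots,s_j]_\tau f(x+\tau v)=\theta^{-j}[s_0/\theta,\dots,s_j/\theta]_\tau f(x+\tau\theta v),$$
and $\theta v$ can be made arbitrarily small. So an extension near $(x,0,0)$ gives extensions at $(x',v,0)$ for all $x'$ in a fixed neighbourhood of $x$ and all $v$.

**Lemma 1.** Let $\Gamma$ be a finite graph. For adjacent vertices $p\sim q$ let
$$\ell_{pq}(t)=a_{pq}+tb_{pq}=-\ell_{qp}(t),\qquad b_{pq}\in K^\times,$$
and let $t_{pq}$ be the zero of $\ell_{pq}$. Suppose that every tuple $S_p=(0,(t_{pq})_{q\sim p})$ is regular, and let $h_p$ be a $W$-valued function on $S_p$. Assume that for every edge $pq$ we have, at $t=t_{pq}$,
$$h_p(t)=h_q(t),\qquad \prod_{q'\sim p,\ q'\ne q}\ell_{pq'}(t)=\prod_{p'\sim q,\ p'\neq p}\ell_{qp'}(t).\tag{1}$$
Then
$$\sum_p\frac{h_p(0)}{\prod_{q\sim p}a_{pq}}=\sum_p\frac{[S_p]h_p}{\prod_{q\sim p}b_{pq}}.\tag{2}$$

*Proof.* Expand the right side. Since $a_{pq}=-b_{pq}t_{pq}$, the nodes $0$ contribute the left side. The node $t=t_{pq}$ of $S_p$ contributes
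$$\frac{h_p(t)}{t\,b_{pq}\prod_{q'\sim p,\ q'\ne q}\ell_{pq'}(t)} .$$
By (1) and $b_{qp}=-b_{pq}$, this cancels the contribution of the same node in $S_q$. ∎

For example, write $\Delta_vf(x)=f(x+v)-f(x)$. When $\Gamma$ is a cube, the lemma gives
$$\frac{\Delta_{t_1v_1}\cdots\Delta_{t_nv_n}f(x)}{t_1\cdots t_n}
=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,[0,t_1,\dots,t_n]_\tau\, f\Big(x+\sum_{i\in I}(t_i-\tau)v_i\Big).$$
For equally spaced real nodes this is Kemperman's identity; see [JS]. The cancellation along edges is the one familiar from localization formulas in equivariant cohomology.

## 3. Lines control mixed differences

Let $Z$ be a topological space of parameters, and let $g$ be a continuous $W$-valued map on an open subset of $Z\times K^d$. For $\alpha\in\mathbb N^d$, define $g^\alpha$ by taking a divided difference with $\alpha_\nu+1$ nodes in the $\nu$-th scalar variable, for each $\nu$.

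Say that $g$ is $D^n$ at $(z,y)$ if each $g^\alpha$ with $|\alpha|\le n$ extends, jointly with the parameter, at the *confluent point*. This is the point where the parameter is $z$ and all nodes of the $\nu$-th variable equal $y_\nu$.

A *polynomial family* is a finite sum $P(z,y)=\sum_\beta y^\beta v_\beta(z)$ with continuous coefficients $v_\beta$. The next lemma is a version with parameters of arguments in [Gl].

**Lemma 2.**

(a) Let $n\ge1$. Then $g$ is $D^n$ at a point if and only if each $g^{e_\nu}$ extends at the confluent point and the extension, as a function of $d+1$ scalar variables, is $D^{n-1}$ there.

(b) Let $P$ and $q$ be polynomial families with values in $K^d$ and $K$. If $g$ is $D^n$ at $(z,P(z,y))$, then $q\cdot g(z,P)$ is $D^n$ at $(z,y)$.

*Proof.* (a) By (F2), the mixed differences of $g^{e_\nu}$ of order at most $n-1$ are the $g^\alpha$ with $|\alpha|\le n$ and $\alpha_\nu\ge1$. Now argue by density.

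(b) Use induction on $n$, for all $g,P,q$ at once. The case $n=0$ is clear. Let $y,y'$ differ only in coordinate $\mu$, and write $P,P'$ for the values at $y,y'$. Omitting $z$ and telescoping, we find near the confluent point
$$(q\cdot g(P))^{e_\mu}=q^{e_\mu}g(P')+q(y)\sum_\nu P_\nu^{e_\mu}\;g^{e_\nu}(P'_1,\dots,P'_{\nu-1};\,P_\nu,P'_\nu;\,P_{\nu+1},\dots,P_d).$$
Here $q^{e_\mu}$ and $P_\nu^{e_\mu}$ are polynomial families. Every term is $D^{n-1}$ by (a) and the induction hypothesis. Apply (a) again. ∎

**Proposition 3.** If $f$ is $L^n$ and $P$ is a $V$-valued polynomial family, then $f\circ P$ is $D^n$ at every point of $P^{-1}(U)$.

*Proof.* By Lemma 2(b), applied to the substitution $u_\beta=y^\beta$, it suffices to treat
$$g(z,u)=f\Big(\sum_\nu u_\nu v_\nu(z)\Big).$$
Fix $\alpha$ with $|\alpha|\le n$ and a regular tuple $(\xi_0,\dots,\xi_n)$. Denote the nodes of the $\nu$-th variable by $u^\nu_0,\dots,u^\nu_{\alpha_\nu}$, and let them move:
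$$u^\nu_i(t)=u^\nu_i+t\xi_i .$$

Let $\Gamma$ have vertex set $\prod_\nu\{0,\dots,\alpha_\nu\}$, two vertices being adjacent when they differ in exactly one coordinate. If $p$ and $q$ differ in coordinate $\nu$, put $\ell_{pq}(t)=u^\nu_{p_\nu}(t)-u^\nu_{q_\nu}(t)$. Also put
$$h_p(t)=f\Big(\sum_\nu u^\nu_{p_\nu}(t)\,v_\nu(z)\Big).$$
At $t_{pq}$ the two moving nodes coincide, so (1) holds.

For fixed $p$, the variable $u^\nu_{q_\nu}$ occurs in $t_{pq}$ with a unit coefficient, and it occurs in no other $t_{pq'}$. Hence all the $S_p$ are regular for a dense set of nodes.

The left side of (2) is $g^\alpha$. The right side is a combination, with constant coefficients, of line differences of $f$ of order $|\alpha|$. Their base points, directions and nodes depend continuously on $z$ and the $u_i^\nu$. At a confluent point the base points lie in $U$ and all $t_{pq}$ vanish. The right side therefore extends there, and by density its extension extends $g^\alpha$. ∎

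**Corollary 4.** If $f$ is $L^n$ and $j\le n$, then $f^{\langle j\rangle}$ extends at every $(v;0)$ with $v_0\in U$. Composites of $L^n$ maps are $L^n$.

*Proof.* Apply Proposition 3 to $\gamma_{v,s}$ with parameter $z=(v,s)$, and then set the nodes equal to $s$. This gives the first claim. For a composite $f\circ h$, apply (F3) to the curve $\tau\mapsto h(x+\tau v)$, whose divided differences extend at $s=0$. ∎

**Proof of Theorem B(1).** We prove $L^n\subset C^{[n]}$ by induction, the case $n=0$ being trivial. Let $f$ be $L^{n+1}$. Put $z=(x,v,t,x',v',t')$ and
$$g(z,\rho,\tau)=f\big(x+\rho x'+\tau(v+\rho v')\big).$$
When $t+\rho t'$ is a unit,
$$f^{[1]}(x+\rho x',\,v+\rho v',\,t+\rho t')=g^{e_2}(z;\,\rho;\,0,\,t+\rho t').\tag{3}$$
By Proposition 3 and Lemma 2, the right side extends at points with $x\in U$ and $t=\rho=0$, and the extension is $D^n$ in $\rho$ there.

Setting $\rho=0$ shows that $f^{[1]}$ extends at the points with $t=0$. Since $K$ is a field, it extends continuously to all of $U^{[1]}$. By density (3) persists, so $f^{[1]}$ is $L^n$ at the points with $t=0$.

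By induction $f$ is $C^{[n]}$. Hence, on the open set $t\ne0$, the map $f^{[1]}=(f(x+tv)-f(x))/t$ is $C^{[n]}$, and so $L^n$. Thus $f^{[1]}$ is $L^n$ on all of $U^{[1]}$. By induction it is $C^{[n]}$, which means that $f$ is $C^{[n+1]}$. ∎

**Proof of Theorem B(2).** In the definition of $D^n$, require $g$ to be globally defined and the $g^\alpha$ to extend everywhere. The proof of Lemma 2 is unchanged. So is that of Proposition 3, because the right side of (2) now extends everywhere by hypothesis.

If the line differences of $f$ extend everywhere up to order $n+1$, then (3) shows that $f^{[1]}$ extends everywhere and that its line differences do so up to order $n$. Induction on $n$ finishes the proof. ∎

## 4. Regularity of simplicial quotients over rings

Over a ring, two nodes can be far apart although their difference is not a unit. The auxiliary points in Lemma 1 may then leave $U$. In the situation needed for Weil functors, we can prevent this by moving the nodes at very different speeds.

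**Proposition 5.** Let $j+m\le n$.

(a) If $f$ is $C^{\langle n\rangle}$, then $f^{\langle j\rangle}$ is $L^m$ on $U^{\langle j\rangle}$.

(b) If $f$ is $L^n$, then $f^{\langle j\rangle}$ is $L^m$ on an open neighbourhood of $\{(v;0):v_0\in U\}$.

*Proof.* Fix a point $(v;s)\in U^{\langle j\rangle}$, with $s=0$ in case (b), and a direction $(v';s')$. It suffices to extend the line difference of order $m$ there. Lower orders follow by decreasing $m$, and the $L^m$ locus is open.

Regard $z=(v,s,v',s')$ as a parameter and put $Q(z,\rho,\tau)=\gamma_{v+\rho v',\,s+\rho s'}(\tau)$. With independent variables $\sigma,\sigma'\in K^{j+1}$, consider
$$\Phi=[\rho_0,\dots,\rho_m]_\rho\;[\sigma_0+\rho\sigma_0',\dots,\sigma_j+\rho\sigma'_j]_\tau\; f(Q(z,\rho,\tau)).$$
We show that $\Phi$ extends at the *base point*, given by the fixed $z$ together with $\sigma=s$, $\sigma'=s'$ and all $\rho_l=0$. Substituting $\sigma=s$ and $\sigma'=s'$ in the extension, and using density in $s$, then proves the proposition.

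Take constants $\xi_0,\dots,\xi_j$ and $\eta_0,\dots,\eta_m$, to be chosen below, and put
$$\rho_l(t)=\rho_l+t\eta_l,\qquad \tau_{il}(t)=\sigma_i+t\xi_i+\rho_l(t)\sigma'_i .$$
Let $\Gamma$ have vertices $(i,l)$, adjacent when they differ in exactly one coordinate. Define
$$\ell_{(i,l)(i,l')}=\rho_l(t)-\rho_{l'}(t),\qquad \ell_{(i,l)(i',l)}=\tau_{il}(t)-\tau_{i'l}(t),$$
$$h_{(i,l)}(t)=f\big(Q(z,\rho_l(t),\tau_{il}(t))\big).$$
Condition (1) is immediate for edges of the second kind. For the first kind, it holds because $\rho_l(t)=\rho_{l'}(t)$ implies $\tau_{il}(t)=\tau_{il'}(t)$ for every $i$. The slopes $b_{pq}$ are
$$\eta_l-\eta_{l'}\qquad\text{and}\qquad\xi_i-\xi_{i'}+\eta_l(\sigma_i'-\sigma'_{i'}).$$
They are units near the base point if $\xi$ and $\eta$ are regular and $\eta$ is small enough.

We now choose $\xi$ and $\eta$ so that, at the base point, $f$ is evaluated only inside $U$. For the vertex $(i,l)$, the node $0$ and the edges of the first kind give the point $Q(z,0,s_i)\in U$. The edge to $(i',l)$ gives $Q(z,\rho,\tau)$, where
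$$(\rho,\tau)\longrightarrow\Big(0,\ \frac{\xi_is_{i'}-\xi_{i'}s_i}{\xi_i-\xi_{i'}}\Big)\qquad\text{as }\eta\to0 .$$
Take $\xi_i=\theta^i$ for a small unit $\theta$. This tuple is regular, and the displayed fraction tends to $s_{\max(i,i')}$ as $\theta\to0$. Choose first $\theta$ small, and then $\eta$ small and regular. All evaluation points then lie in $U$ at the base point, and hence also near it.

For fixed $\sigma'$, the $t_{pq}$ are linear in the variables $\sigma_i,\rho_l$. At a given vertex $p$, each $t_{pq}$ contains a variable, namely $\sigma_{i'}$ or $\rho_{l'}$, that has a unit coefficient and occurs in no other $t_{pq'}$. So the $S_p$ are regular on a dense set.

On this set, (2) writes $\Phi$ as a combination, with continuous coefficients, of divided differences of order $j+m$ of $f$ along polynomial curves. The curves and the nodes depend continuously on all variables.

In case (a), these differences extend at the base point by (F3). In case (b), all their nodes vanish at the base point, and they extend by Proposition 3. By density, $\Phi$ extends. ∎

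## 5. Proof of Theorem A

**Topology.** The topology of $V_N$ does not depend on the generators, since two finite generating sets are linear combinations of each other. The map $V^d\to V_N$ is an open surjection, and products of open surjections are quotient maps. The multiplication $A\times V_A\to V_A$ lifts to a continuous bilinear map $K^{d+1}\times V^{d+1}\to V^{d+1}$, so it is continuous. We have $A^\times=K^\times\times N$, with inversion given by a finite geometric series. Thus $A$ satisfies our assumptions on base rings.

**Jets.** Let $f$ be $L^r$. For $x\in U$ and $v=(v_1,\dots,v_e)$, put $g(u)=f(x+\sum u_iv_i)$. For $|\alpha|\le r$, let $D^\alpha_vf(x)$ be the value of $g^\alpha$ with all nodes $0$. By Proposition 3, it exists and is continuous in $(x,v)$.

For continuous germs at the origin, write $\gamma\approx\gamma'$ if
$$\gamma(y)-\gamma'(y)=\sum_{|\alpha|=r}y^\alpha\varepsilon_\alpha(y)$$
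with continuous $\varepsilon_\alpha$ vanishing at $0$. Write $W[Y]=W\otimes K[Y_1,\dots,Y_d]$ and $a=(a_1,\dots,a_d)$. We need three facts.

**(J1)** *If $Q\in W[Y]$ and $Q\approx0$, then $Q$ has no terms of degree at most $r$. In particular $Q(a)=0$.*

Suppose the lowest nonzero homogeneous part $Q_i$ has $i\le r$. Letting $t\to0$ through units in $t^{-i}Q(ty)$ shows that $Q_i(y)=0$ for all $y$. Interpolation at regular tuples gives $Q_i=0$, a contradiction.

**(J2)** *If $\gamma\approx\gamma'$ and $\gamma(0)\in U$, then $f\circ\gamma\approx f\circ\gamma'$.*

Add the terms $y^\alpha\varepsilon_\alpha$ one at a time. Near $y=0$,
$$f(\gamma+y^\alpha\varepsilon)-f(\gamma)=y^\alpha f^{[1]}(\gamma,\varepsilon,y^\alpha).$$
The last factor is continuous and takes the value $f^{[1]}(\gamma(0),0,0)=0$ at the origin.

**(J3)** *If $P=x+\sum p_iv_i$, where $x\in U$ and the $p_i\in K[Y]$ have no constant term, then*
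$$f\circ P\approx\sum_{|\alpha|\le r}p^\alpha D_v^\alpha f(x).$$

Apply (F1) to $g$ in its last variable, with $r$ nodes equal to $0$. For $i<r$, the coefficient of $u_e^i$ is $D^{r-i}$ in the remaining variables. The coefficient of $u_e^r$ is continuous. Induction on the number of variables gives $g(u)\approx\sum_{|\alpha|\le r}u^\alpha D_v^\alpha f(x)$. Now substitute $u=p(y)$.

**Part 1.** Every point of $U\times(V\otimes N)$ equals $P(a)$ for some $P\in V[Y]$ with $P(0)\in U$. By (J3) we can choose $Q\in W[Y]$ with $f\circ P\approx Q$. Define
$$T^Af(P(a))=Q(a).$$
By (J1), this does not depend on $Q$.

Suppose $P'(a)=P(a)$. Right exactness of the tensor product gives $P'=P+\sum q_lw_l$ with $w_l\in V$ and $q_l(a)=0$. In particular $q_l(0)=0$. Apply (J3) to $P'$ and the list $(v,w)$. The terms containing some $q_l$ vanish at $a$, and the other terms are those belonging to $P$. So the definition does not depend on $P$.

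By (J3), for any $b_1,\dots,b_e\in N$,
$$T^Af\Big(x+\sum_i v_i\otimes b_i\Big)=\sum_{|\alpha|\le r}D_v^\alpha f(x)\otimes b^\alpha .\tag{4}$$
Taking $b=a$ shows that $T^Af$ is continuous, because $U\times V^d\to U\times(V\otimes N)$ is a quotient map. A continuous map preserves topological indistinguishability of points, so $T^Af$ passes to the Hausdorff quotients.

Formula (4) shows that $T^Af$ extends $f$, lies over $f$, and is polynomial on fibres as claimed. It also shows that $T^A$ preserves products and commutes with algebra morphisms that preserve the nilpotent ideals.

If $f$ is polynomial, we may take $Q=f\circ P$, which gives the algebraic scalar extension. In particular, $T^A$ turns addition and scalar multiplication into the corresponding operations over $A$.

Finally, let $h$ be an $L^r$ map composable with $f$. If $f\circ P\approx Q$ and $h\circ Q\approx R$, then $h\circ f\circ P\approx R$ by (J2). Together with Corollary 4, this gives $T^A(h\circ f)=T^Ah\circ T^Af$.

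**Part 2.** Following [Be13, BS], we apply $T^A$ to the identities that define the difference quotients.

Let $f$ be $C^{[k+r]}$ with $1\le k<\infty$. Then $f^{[1]}$ is $C^{[k-1+r]}$, and $T^A(U^{[1]})=(T^AU)^{[1]}$. Applying $T^A$ to $f(x+tv)=f(x)+tf^{[1]}(x,v,t)$ gives
$$(T^Af)^{[1]}=T^A(f^{[1]}).\tag{5}$$
Induction on $k$ proves the cubic case.

Let $f$ be $C^{\langle k+r\rangle}$ and $j\le k$. By Proposition 5(a), $f^{\langle j\rangle}$ is $L^r$. So $T^A(f^{\langle j\rangle})$ is defined and continuous on $T^A(U^{\langle j\rangle})=(T^AU)^{\langle j\rangle}$. Put $\delta(s)=\prod_{i\ne l}(s_i-s_l)$, and let $\delta_i(s)$ be the polynomial $\delta(s)/\prod_{l\ne i}(s_i-s_l)$. By density,
$$\delta(s)f^{\langle j\rangle}(v;s)=\sum_i\delta_i(s)f(\gamma_{v,s}(s_i))\qquad\text{on }U^{\langle j\rangle}.$$
Apply $T^A$, and divide by $\delta(s)$ when $s\in A^{j+1}$ is regular. This shows that $T^A(f^{\langle j\rangle})$ is a continuous extension of $(T^Af)^{\langle j\rangle}$, and proves the simplicial case.

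If $f$ is $L^{k+r}$, use the same argument on the open set $O$ supplied by Proposition 5(b). Then $(T^Af)^{\langle j\rangle}$ extends to $T^AO$, which contains all points with $s=0$. So $T^Af$ is $L^k$ over $A$.

The case $k=\infty$ follows from the finite cases.

**Part 3** follows from Part 2 and Theorem B(1).

**Part 4.** Taking differences, let $F$ be $C^{[1]}$ over $A$ and vanish on $U$. Every element of $V_N$ is a finite sum of elements $bv$ with $b\in N$ and $v\in V$. So it suffices to show that if $F$ vanishes on $U+\zeta$, where $\zeta\in V_N$, then it vanishes on $U+\zeta+bv$.

Let $z\in U+\zeta$ and $w=F(z+bv)$. For small $t\in K$ we have $F(z-tv)=0$. Hence
$$w=(t+b)\,c(t),\qquad c(t)=F^{[1]}(z-tv,\,v,\,t+b),$$
and $c$ is continuous at $0$.

Suppose $w\ne0$, and take $j$ maximal with $b^jw\ne0$. For units $t$,
$$t^{j+1}c(t)=\sum_{i=0}^j t^{j-i}(-b)^iw .$$
Letting $t\to0$ gives $(-b)^jw=0$, a contradiction.

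**Manifolds.** If $M$ has chart changes $\phi_{ij}$, then the maps $T^A\phi_{ij}$ satisfy the cocycle relations by Part 1 and have the required regularity by Part 2. They glue the extended chart domains into a manifold $T^AM$. By (4), this is a polynomial bundle with a canonical section. Maps extend chart by chart, and functoriality makes the local extensions agree. ∎

**Optimality of the loss.** Let $K=\mathbb R$ and $N^r\ne0$. By polarization, some $b\in N$ has $b^r\ne0$, and then $1,b,\dots,b^r$ are linearly independent. For a $C^r$ function $f:\mathbb R\to\mathbb R$, formula (4) reads
$$T^Af(x+b)=\sum_{i\le r}f^{(i)}(x)\,b^i/i! .$$
If $T^Af$ has order $k$ in any of the three scales, this curve is $L^k$ over $\mathbb R$, hence $C^k$. So $f$ must be $C^{k+r}$.

## 6. The counterexample: proof of Theorem B(3)

Let $K=\mathbb R[[a,b]]$ with the topology of coefficientwise convergence. Its units are the series with nonzero constant term, and it satisfies our assumptions. Let $\mathfrak m$ be its maximal ideal and $\mathbb F$ its fraction field.

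For $p\in K^2$, let $J(p)$ be the real $2\times2$ matrix whose rows are the linear parts of the two components of $p$. For $i,l\in\{0,1\}$, let $U_{il}$ be the open set on which every entry of $J(p)-\operatorname{diag}(i,l)$ has absolute value less than $1/4$. Let $U$ be the union of these four disjoint sets.

Give $\operatorname{Hom}_K(K[Y_1,Y_2],K)$ the topology of pointwise convergence. Let $W$ be the submodule spanned by the functionals
$$\nu_{v,s}:P\mapsto P^{\langle j\rangle}(v;s),\qquad j\ge0,\quad (v;s)\in U^{\langle j\rangle}.$$
Let $f(p)\in W$ be evaluation at $p$. Each $P^{\langle j\rangle}$ is a polynomial in $(v;s)$, so $(v;s)\mapsto\nu_{v,s}$ is a continuous $W$-valued extension of $f^{\langle j\rangle}$. Thus $f$ is $C^{\langle\infty\rangle}$.

Suppose $f$ is $C^{[2]}$. Then $W$ contains $\mu=(f^{[1]})^{[1]}\big((0,e_1,a),(e_2,0,0),b\big)$, and
$$\mu(P)=\frac{P(a,b)-P(a,0)-P(0,b)+P(0,0)}{ab}.$$
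We show that this is impossible.

Let $R_a\subset\mathbb F$ be obtained from $K$ by inverting all elements of $\mathfrak m$ whose linear part $\alpha a+\beta b$ satisfies $|\alpha|>|\beta|$. Define $R_b$ in the same way with $|\beta|>|\alpha|$.

**Step 1: if $\mu\in W$, then $1/(ab)\in R_a+R_b$.**

Write $\mu$ as a finite $K$-linear combination of functionals $\nu_{v,s}$, and extend them all $\mathbb F$-linearly to $\mathbb F[Y_1,Y_2]$. With $\gamma=\gamma_{v,s}$, the value $\nu_{v,s}(P)$ is the sum of the residues at the nodes of
$$\frac{P(\gamma(\tau))}{\prod_i(\tau-s_i)} .$$

Only finitely many points of $U$ are involved: the four points occurring in $\mu$, and the points $\gamma(s_i)$. By the Chinese remainder theorem, choose $P\in\mathbb F[Y_1,Y_2]$ that equals $1$ to high order at those lying in $U_{00}$ and vanishes to high order at the others. Then $\mu(P)=1/(ab)$. Moreover, $\nu_{v,s}(P)$ is the sum of the residues of $1/\prod_i(\tau-s_i)$ at the nodes that $\gamma$ maps into $U_{00}$.

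Split the nodes into congruence classes modulo $\mathfrak m$. For two nodes in one class,
$$\gamma(s_l)-\gamma(s_i)=(s_l-s_i)w,\qquad w\in K^2 .$$
So both rows of $J(\gamma(s_l))-J(\gamma(s_i))$ are real multiples of the linear part of $s_l-s_i$, and this matrix is singular. On the other hand, a matrix whose diagonal entries exceed $1/2$ in absolute value, and whose other entries are below $1/2$ in absolute value, is invertible. Hence the image of one class cannot meet both $U_{00}$ and $U_{11}$, nor both $U_{10}$ and $U_{01}$.

Consider a class whose image meets $U_{00}$. Its image lies in $U_{00}\cup U_{10}$ or in $U_{00}\cup U_{01}$. Assume the former, and let $S$ index the nodes of this class that are mapped into $U_{00}$. Their contribution to $\nu_{v,s}(P)$ is the divided difference
$$[(s_i)_{i\in S}]_\tau\prod_{l\notin S}(\tau-s_l)^{-1},$$
where repeated nodes are allowed. We have $[(s_i)_{i\in S'}]_\tau(c-\tau)^{-1}=\prod_{i\in S'}(c-s_i)^{-1}$ for every nonempty $S'\subset S$. By the Leibniz rule, the contribution is therefore an integer polynomial in the elements $(s_l-s_i)^{-1}$ with $i\in S$ and $l\notin S$.

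If $s_l$ belongs to another class, then $s_l-s_i$ is a unit. Otherwise $\gamma(s_l)\in U_{10}$, and the first row of the matrix above shows that the linear part of $s_l-s_i$ has $|\alpha|>|\beta|$. So the contribution lies in $R_a$. In the other case it lies in $R_b$. Since $R_a+R_b$ is a $K$-module, Step 1 follows.

**Step 2: $1/(ab)\notin R_a+R_b$.**

For $c=G/H\in\mathbb F$, let $c_{-2}$ be the coefficient of $t^{-2}$ in $c(ta,tb)\in\mathbb R(a,b)((t))$. It depends additively on $c$. It is a rational function whose denominator divides a power of the lowest homogeneous part of $H$. We regard it as a function of complex variables $a,b$.

If $c\in R_a$, then $c_{-2}$ has no pole on $|b|\le|a|=1$. For fixed $a$ on the unit circle, $ab\,c_{-2}$ is thus holomorphic on $|b|\le1$ and vanishes at $b=0$. Its mean over the torus $|a|=|b|=1$ is therefore $0$. By symmetry the same holds for $c\in R_b$. For $c=1/(ab)$, however, this mean is $1$.

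Hence $\mu\notin W$, and $f$ is not $C^{[2]}$. ∎

## 7. Proof of Theorem C

**(i) implies (ii).** We describe $W_A$ as a quotient of a module of smooth maps, as is done in the Fermat theories of Dubuc and Kock [DK].

First, $A$ satisfies our assumptions on base rings. Determinants and adjugates show that $A^\times$ is open and that inversion is continuous. If $p$ is split and $p(c)=0$, then $t-c$ divides $p(t)$ for $t\in K$. Since $p(t)$ is a unit for a dense set of $t$, the group $A^\times$ is dense.

Choose a basis $a=(a_1,\dots,a_d)$ of $A$ and split polynomials $p_\nu$ with $p_\nu(a_\nu)=0$. Let $I\subset K[Y_1,\dots,Y_d]$ be the kernel of evaluation at $a$. It contains the ideal $I_0=(p_1(Y_1),\dots,p_d(Y_d))$. Let $E(W)$ be the module of smooth maps $K^d\to W$.

For $g\in E(W)$ we have $g^{e_\nu}=g^{[1]}(y,e_\nu,y_\nu'-y_\nu)$. By (F2), all divided differences of $g$ therefore extend to smooth maps. Let $\Lambda g\in W[Y]$ be the polynomial obtained by Newton interpolation in each variable $Y_\nu$ at the chosen roots of $p_\nu$. It has three properties.

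* By (F1), $g-\Lambda g\in I_0E(W)$.
* If $g$ is a polynomial, then $g-\Lambda g\in I_0W[Y]$.
* By the Leibniz rule, $\Lambda$ vanishes on $I_0E(W)$.

Hence $W[Y]/I_0W[Y]\to E(W)/I_0E(W)$ is an isomorphism of $K[Y]$-modules. Reducing modulo $I$ gives
$$E(W)/IE(W)\cong W_A,\qquad g\mapsto(\Lambda g)(a).$$

Let $f:V\to W$ be smooth. For $\gamma,h\in E(V)$ and $q\in I$,
$$f(\gamma+qh)-f(\gamma)=q\,f^{[1]}(\gamma,h,q)\in IE(W).$$
So composition with $f$ induces a map $f_A:V_A\to W_A$. This construction is functorial and preserves products. The map $f_A$ extends $f$, and it is the algebraic scalar extension when $f$ is polynomial. This proves (ii).

The value $f_A(\sum v_\nu\otimes a_\nu)$ is obtained by applying $\Lambda$ to $y\mapsto f(\sum y_\nu v_\nu)$ and evaluating at $a$. This function is smooth jointly in $(v,y)$, so its divided differences are continuous in $v$. Thus $f_A$ is continuous. As in (5), $(f_A)^{[1]}=(f^{[1]})_A$, and by induction $f_A$ is smooth over $A$.

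**Uniqueness.** Let $F$ be $A$-smooth and vanish on a $K$-submodule $M$ with $V\subset M\subset V_A$. For $z\in M$ and $v\in V$, the map $\varphi(s)=F(z+sv)$ on $A$ vanishes on $K$. By density, all its divided differences with nodes in $K$ vanish. Newton's formula at the roots of $p_\nu$ then shows that $\varphi(a_\nu)$ is a multiple of $p_\nu(a_\nu)=0$. So $F$ vanishes on $M+V\otimes a_\nu$. Starting from $M=V$ and taking $\nu=1,\dots,d$ in turn gives $F=0$.

**(ii) implies (i).** Let $Y$ now be a single variable. Let $W$ be the module of those functionals $K[Y]\to K$ that vanish on the ideal generated by some split polynomial, with the topology of pointwise convergence. Let $f:K\to W$ send $x$ to evaluation at $x$. Its line differences are the functionals
$$P\mapsto v^j\,[x+s_0v,\dots,x+s_jv]P .$$
They depend continuously on $(x,v,s)$. They lie in $W$, because they vanish on the ideal generated by $\prod_i(Y-x-s_iv)$. By Theorem B(2), $f$ is smooth.

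Let $c\in A$, and write $f_A(c)=\sum_\nu\mu_\nu\otimes a_\nu$ in a basis of $A$. For $P\in K[Y]$, the map $e_P:\mu\mapsto\mu(P)$ is continuous and linear, and $e_P\circ f=P$. By (ii),
$$P(c)=(e_P)_A\big(f_A(c)\big)=\sum_\nu\mu_\nu(P)\,a_\nu .$$
Take for $P$ the product of split polynomials belonging to $\mu_1,\dots,\mu_d$. Then $P(c)=0$. ∎

Over a field, condition (i) says that $A$ is a finite product of Weil algebras. Over a ring the class is larger. It suffices to check (i) on algebra generators, because multiplication in $K[Y_1,\dots,Y_d]/I_0$ is triangular in the Newton basis, so that Cayley–Hamilton applies.

The class therefore contains the algebras of [BS], the algebras $K[Y]/\prod_i(Y-s_i)$ of [Be13], and the algebras of [BH]. It also contains algebras with no $K$-algebra homomorphism to $K$. An example is $K[Y]/(Y^2-\varepsilon)$ over $K=\mathbb R[\varepsilon]/(\varepsilon^2)$.

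## References

Theorem numbers for [Be13], [BS] and [Gl] refer to the arXiv versions.

[BGN] W. Bertram, H. Glöckner, K.-H. Neeb, *Differential calculus over general base fields and rings*, Expo. Math. 22 (2004), 213–282.

[Be13] W. Bertram, *Simplicial differential calculus, divided differences, and construction of Weil functors*, Forum Math. 25 (2013); arXiv:1009.2354.

[Be15] W. Bertram, *Conceptual differential calculus. Part II: Cubic higher order calculus*, arXiv:1510.03234.

[BH] W. Bertram, J. Haut, *A functorial approach to differential calculus*, Cah. Topol. Géom. Différ. Catég. 63 (2022); arXiv:2006.04452.

[BS] W. Bertram, A. Souvay, *A general construction of Weil functors*, Cah. Topol. Géom. Différ. Catég. 55 (2014); arXiv:1111.2463.

[DK] E. Dubuc, A. Kock, *On 1-form classifiers*, Comm. Algebra 12 (1984).

[Gl] H. Glöckner, *Comparison of some notions of $C^k$-maps in multi-variable non-archimedian analysis*, arXiv:math/0609041.

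[JS] H. Johnen, K. Scherer, *On the equivalence of the K-functional and moduli of continuity and some applications*, Lecture Notes in Math. 571, Springer, 1977.

[KMS] I. Kolář, P. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.
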